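# Completeness and cut elimination for hybrid XPath with data, by one countermodel construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Areces, Cassano, Dutto and Fervari introduced a sequent calculus $\mathbf G$ for $\mathrm{HXPath_D}$ and stated that it is sound and complete and admits cut elimination. We replace their completeness and cut-elimination arguments by one short construction. We prove soundness and completeness exactly as stated. Cut elimination is **false for the calculus as printed**, and we give counterexamples. We prove it for all sequents after correcting one rule, without changing the provable sequents. For the printed calculus, we eliminate all cuts except one kind, which the counterexamples show to be unavoidable.

## 1. Previous results and what is new

The main claims of [1] are:

* **(A)** A sequent is provable in $\mathbf G$ if and only if it is valid.
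* **(B)** Every sequent provable in $\mathbf G$ is provable without (Cut).

The proof of (A) imports the Henkin-style completeness theorem for the Hilbert system of [2]. It then simulates that system's axioms and rules in $\mathbf G$, using derived and inverse rules. The argument for (B) is a separate double induction with a case analysis over pairs of rules. Both defer cases to a longer report.

These are the only arguments for (A) and (B) that I know, although I could not search the recent literature. Related results include a tableau calculus for hybrid XPath with data [3] and a cut-free calculus for basic hybrid logic [4].

Let $\mathbf G^*$ be $\mathbf G$ with its right comparison rule corrected as in Section 2.3. Let $\mathbf G_0$ be $\mathbf G^*$ without (Cut), weakening and (Nom).

**Theorem 1.** *For every sequent $S$, the following are equivalent:*

1. *$S$ is valid.*
2. *$S$ is provable in $\mathbf G$.*
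3. *$S$ is provable in $\mathbf G^*$.*
4. *$S$ is provable in $\mathbf G_0$.*

*When they hold, an explicit algorithm computes a $\mathbf G_0$-proof of $S$.*

The equivalence of 1 and 2 is (A). The implications from 2 and 3 to 4 are the corrected form of (B). Section 4 refutes the literal form of (B) and proves a restricted form of it for the unmodified calculus.

The proof consists of one proof search and one truth lemma. It needs no Hilbert system, inversion or renaming lemmas, derivation heights, or permutations of rules. The only external result it uses is König's lemma.

The method of reading a countermodel off a failed search is due to Beth, Hintikka, Kanger and Schütte; see [5]. For hybrid and labelled modal versions, see [4, 6, 7]. What is new here is its application to $\mathbf G$, the counterexamples, the corrected rule, and the restriction on cuts in $\mathbf G$.

## 2. The logic and the calculi

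### 2.1 Syntax and semantics

There are countably infinite sets of propositions $p$ and nominals $i,j,k$, and finite sets of modalities $a$ and comparison symbols $c$. Let $\bowtie$ range over the symbols $=_c$ and $\neq_c$. Paths and formulas are given by

$$\alpha,\beta::=a\mid i{:}\mid\varphi?\mid\alpha\beta,\qquad 
\varphi,\psi::=p\mid i\mid\bot\mid\varphi\to\psi\mid @_i\varphi\mid\langle a\rangle\varphi\mid\langle\alpha\bowtie\beta\rangle .$$

Only the paths $a$ are called *atomic*. The following abbreviations from [1] are always unfolded:

$$\top:=\bot\to\bot,\qquad \psi\wedge\varphi:=(\psi\to(\varphi\to\bot))\to\bot,\qquad \epsilon:=\top?,$$

$$\langle j{:}\rangle\varphi:=@_j\varphi,\qquad\langle\psi?\rangle\varphi:=\psi\wedge\varphi,\qquad\langle\alpha\beta\rangle\varphi:=\langle\alpha\rangle\langle\beta\rangle\varphi .$$

A model has a nonempty set $N$ of nodes, binary relations $R_a$, equivalence relations $\approx_c$, nodes $g(i)$, and sets $V(p)\subseteq N$. The paths $a$, $i{:}$, $\varphi?$ and $\alpha\beta$ denote, respectively, $R_a$, $N\times\{g(i)\}$, the identity on the nodes satisfying $\varphi$, and relational composition. The connectives $\bot$ and $\to$ are classical. At a node $n$:

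* $p$ holds iff $n\in V(p)$, and $i$ holds iff $n=g(i)$.
* $@_i\varphi$ holds iff $\varphi$ holds at $g(i)$.
* $\langle a\rangle\varphi$ holds iff $\varphi$ holds at some $a$-successor of $n$.
* $\langle\alpha=_c\beta\rangle$ holds iff $n$ has an $\alpha$-successor $u$ and a $\beta$-successor $v$ with $u\approx_c v$. For $\neq_c$, require $u\not\approx_c v$ instead.

By induction on $\alpha$, directly from the abbreviations, $\langle\alpha\rangle\varphi$ holds at $n$ iff $\varphi$ holds at some $\alpha$-successor of $n$.

Write $i\bowtie j$ for $\langle i{:}\bowtie j{:}\rangle$. A *statement* is a formula $@_i\varphi$ or $i\bowtie j$. Its truth does not depend on the node of evaluation. Statements $@_ip$, $@_ij$ and $i=_cj$ are *atoms*, and statements $@_i\langle a\rangle j$ are *edges*.

For $\chi=@_i\langle\alpha\bowtie\beta\rangle$, put

$$W(\chi,j,k)=\{\,@_i\langle\alpha\rangle j,\ \ @_i\langle\beta\rangle k,\ \ j\bowtie k\,\}.$$

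These statements are all true exactly when the nodes $g(j),g(k)$ witness the truth of $\chi$.

A *sequent* $\Gamma\vdash\Delta$ is a pair of finite sets of statements. A model *refutes* it if all of $\Gamma$ is true and all of $\Delta$ is false. It is *valid* if no model refutes it. Unions and inclusions of sequents are taken componentwise.

### 2.2 The calculus $\mathbf G$

Each row below has a *trigger* $T$ and *alternatives* $A_1,\dots,A_r$. For any context sequent $C$, the rule infers $C\cup T$ from the $r$ premisses $C\cup T\cup A_m$. In rows marked $\circ$, the premisses are $C\cup A_m$ instead. *Fresh* nominals are distinct and absent from the conclusion.

| Rule | Trigger | Alternatives |
|---|---|---|
| (Ax) | $\theta\vdash\theta$, with $\theta$ an atom | none |
| ($\bot$) | $@_i\bot\vdash$ | none |
| (@T) | empty | $@_ii\vdash$ |
| (@5) | $@_ij,\ @_ik\vdash$ | $@_jk\vdash$ |
| (Nom) | empty | $@_ij\vdash$, with $j$ fresh |
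| (S₁) | $@_ij,\ @_i\varphi\vdash$, with $\varphi$ of the form $p$, $\bot$ or $\langle a\rangle k$ | $@_j\varphi\vdash$ |
| (S₂) | $@_jk,\ @_i\langle a\rangle j\vdash$ | $@_i\langle a\rangle k\vdash$ |
| (S₃) | $@_ij,\ i=_ck\vdash$ | $j=_ck\vdash$ |
| (EqT) | empty | $i=_ci\vdash$ |
| (Eq5) | $i=_cj,\ i=_ck\vdash$ | $j=_ck\vdash$ |
| (NEqL)$^\circ$ | $i\neq_cj\vdash$ | $\vdash i=_cj$ |
| (NEqR)$^\circ$ | $\vdash i\neq_cj$ | $i=_cj\vdash$ |
| ($\to$L)$^\circ$ | $@_i(\varphi\to\psi)\vdash$ | two: $(\vdash @_i\varphi)$ and $(@_i\psi\vdash)$ |
| ($\to$R)$^\circ$ | $\vdash @_i(\varphi\to\psi)$ | $@_i\varphi\vdash @_i\psi$ |
| (@L)$^\circ$ | $@_i@_j\varphi\vdash$ | $@_j\varphi\vdash$ |
| (@R)$^\circ$ | $\vdash @_i@_j\varphi$ | $\vdash @_j\varphi$ |
| ($\Diamond$L)$^\circ$ | $@_i\langle a\rangle\varphi\vdash$ | $@_i\langle a\rangle j,\ @_j\varphi\vdash$, with $j$ fresh |
| ($\Diamond$R) | $@_i\langle a\rangle j\vdash @_i\langle a\rangle\varphi$ | $\vdash @_j\varphi$ |
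| ($\bowtie$L)$^\circ$ | $\chi\vdash$ | $W(\chi,j,k)\vdash$, with $j,k$ fresh |
| ($\bowtie$R) | $@_i\langle\alpha\rangle j,\ @_i\langle\beta\rangle k\vdash\chi$ | $\vdash j\bowtie k$ |

In the last two rows, $\chi=@_i\langle\alpha\bowtie\beta\rangle$. The calculus $\mathbf G$ consists of these rules, left and right weakening, and

$$\frac{\Gamma\vdash\Delta,\theta\qquad\theta,\Gamma'\vdash\Delta'}{\Gamma,\Gamma'\vdash\Delta,\Delta'}\ (\mathrm{Cut}).$$

Since sequents are pairs of sets, the context may contain the trigger. Thus every row permits the following inference:

$$\text{if }T\subseteq S,\text{ infer }S\text{ from }S\cup A_1,\dots,S\cup A_r.\tag{1}$$

### 2.3 The corrected rule

The rule ($\bowtie$R) requires both path statements to be present in the antecedent already. The correction asks us to *prove* those that are not edges. Let $E$ be the set of edges in $W=W(\chi,j,k)$.

| Rule | Trigger | Alternatives |
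|---|---|---|
| ($\bowtie$R$^*$) | $E\vdash\chi$ | $\vdash\theta$, one for each $\theta\in W\setminus E$ |

If both paths are atomic, this is exactly ($\bowtie$R). If neither is, it is the usual right rule for an existentially quantified conjunction:

$$\frac{\Gamma\vdash\Delta,\chi,@_i\langle\alpha\rangle j\qquad\Gamma\vdash\Delta,\chi,@_i\langle\beta\rangle k\qquad\Gamma\vdash\Delta,\chi,j\bowtie k}{\Gamma\vdash\Delta,\chi}.$$

The calculus $\mathbf G^*$ is $\mathbf G$ with ($\bowtie$R$^*$) in place of ($\bowtie$R).

## 3. Proof of Theorem 1

### 3.1 From 4 to 2 and 3

Every $\mathbf G_0$-proof is a $\mathbf G^*$-proof. To turn it into a $\mathbf G$-proof, consider an instance of ($\bowtie$R$^*$) with conclusion $S'$. Let $P$ be the set of its path statements that are not edges.

Weaken the premiss $S'\cup(\vdash j\bowtie k)$ by $P$ on the left. Then ($\bowtie$R) gives $S'\cup(P\vdash)$. Cutting each $\pi\in P$ against the premiss $S'\cup(\vdash\pi)$ gives $S'$.

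### 3.2 From 2 or 3 to 1

We check that a model refuting the conclusion of a rule also refutes a premiss, after reinterpreting any fresh nominals. This is clear for weakening. For (Cut), choose the premiss according to the truth value of the cut formula.

For the other rules, reinterpreting fresh nominals does not affect the conclusion, so it suffices to refute an alternative.

* The triggers of (Ax) and ($\bot$) cannot be refuted.
* For (@T), (@5) and (S₁)–(S₃), use that $@_ij$ means $g(i)=g(j)$. For (Nom), set $g(j):=g(i)$.
* For (EqT) and (Eq5), use that $\approx_c$ is an equivalence relation.
* The rules for $\neq_c$, $\to$ and $@$ restate the truth conditions.
* For ($\Diamond$L) and ($\bowtie$L), let the fresh nominals name witnessing nodes.
* For ($\Diamond$R), ($\bowtie$R) and ($\bowtie$R$^*$), suppose no alternative is refuted. Then $g(j)$, or the pair $g(j),g(k)$, witnesses the statement on the right of the trigger. But that statement is false.

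Hence every provable sequent is valid.

### 3.3 From 1 to 4

**The search.** A *task* is a row of $\mathbf G_0$ with all its parameters instantiated, except for its fresh nominals. Fix a computable list $t_0,t_1,\dots$ in which every task occurs infinitely often.

Start with $S$ as the only open leaf. At stage $n$, apply $t_n$ backwards, in the form (1), at each open leaf containing its trigger. Use the first available nominals as the fresh ones. If $t_n$ is an axiom, this closes the leaf. Otherwise the premisses become open leaves. Stop when no open leaf remains, at which point the tree is a $\mathbf G_0$-proof of $S$.

Suppose the search never stops. We show that $S$ is not valid.

Every stage has a finite, nonempty set of open leaves. König's lemma gives a chain $S=S_0\subseteq S_1\subseteq\cdots$ in which $S_n$ is open at stage $n$ and $S_{n+1}$ results from it at that stage, possibly unchanged. Let $(L,R)$ be its union. Then:

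> **Saturation.** If the trigger of a task is contained in $(L,R)$, then so is one of its alternatives, for some choice of the fresh nominals.

Indeed, the trigger is finite, so it lies in all sufficiently late $S_n$, and the task is performed at one of those stages. In particular, $(L,R)$ contains no trigger of an axiom. From now on, citing a rule means applying saturation to it.

**The model.** Put $i\sim j$ iff $@_ij\in L$. By (@T) and (@5), this relation is reflexive and Euclidean, hence an equivalence relation. Take its classes $[i]$ as nodes, put $g(i)=[i]$, and define

$$[i]\in V(p)\iff @_ip\in L,$$
$$[i]\,R_a\,[j]\iff @_i\langle a\rangle j\in L,$$
$$[i]\approx_c[j]\iff(i=_cj)\in L.$$

The first two definitions are independent of representatives by (S₁) and (S₂). For the third, $(i=_cj)\in L$ defines an equivalence relation on nominals by (EqT) and (Eq5). It contains $\sim$, by (S₃) with $k=i$. It therefore induces an equivalence relation on the classes.

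Every node of this model is named by a nominal, and by construction

$$\text{an atom or edge is true if and only if it belongs to }L.\tag{2}$$

**Truth lemma.** *Every statement in $L$ is true, and every statement in $R$ is false.*

*Proof.* For atoms, use (2) and the fact that no atom lies in both $L$ and $R$, by (Ax). For $i\neq_cj$, the rules (NEqL) and (NEqR) put the atom $i=_cj$ on the opposite side, which gives the claim.

For the remaining statements, use induction on the number of occurrences of comparison operators and, within that, on length. The statements $@_i\langle\alpha\rangle j$ and $@_i\langle\beta\rangle k$ have fewer comparison operators than $@_i\langle\alpha\bowtie\beta\rangle$, because unfolding a path uses each test exactly once.

* **$@_i\bot$.** It is false, and it is not in $L$ by ($\bot$).

* **$@_i(\varphi\to\psi)$.** If it is in $L$, then $@_i\varphi\in R$ or $@_i\psi\in L$, so it is true by induction. If it is in $R$, then $@_i\varphi\in L$ and $@_i\psi\in R$, so it is false.

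* **$@_i@_j\varphi$.** By (@L) or (@R), the shorter equivalent statement $@_j\varphi$ lies on the same side.

* **$@_i\langle a\rangle\varphi$.** If it is in $L$, then ($\Diamond$L) puts $@_i\langle a\rangle j$ and $@_j\varphi$ in $L$ for some $j$. These are true by (2) and induction, so it is true.

  Suppose it is in $R$ and true. Choose $j$ with $@_i\langle a\rangle j$ and $@_j\varphi$ true. The former is in $L$ by (2). So ($\Diamond$R) puts the latter in $R$, contradicting the induction hypothesis.

* **$\chi=@_i\langle\alpha\bowtie\beta\rangle$.** The lemma is already known for all members of every $W(\chi,j,k)$. If $\chi\in L$, then ($\bowtie$L) puts one such set in $L$, so $\chi$ is true.

  Suppose $\chi$ is in $R$ and true. Choose $j,k$ with all of $W(\chi,j,k)$ true. Its edges are in $L$ by (2). So ($\bowtie$R$^*$) puts one of its other members in $R$, a contradiction. ∎

Since $S\subseteq(L,R)$, the model refutes $S$. Therefore the search stops on every valid sequent and returns a $\mathbf G_0$-proof. This proves Theorem 1. ∎

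The resulting cut-elimination algorithm rebuilds a proof from its end-sequent. It is not a local rewriting procedure.

## 4. Cuts in the printed calculus

### 4.1 The cuts that can be eliminated

Consider an occurrence of $\langle\alpha\bowtie\beta\rangle$ inside a member $@_i\varphi$ of a sequent, possibly within a test. Count the implications in whose left argument it lies, and add one if that member is in the antecedent. Call the occurrence *positive* if the total is even.

**Corollary 2.** *Every sequent $S$ provable in $\mathbf G$ has a $\mathbf G$-proof in which every cut formula has the form $@_i\langle\alpha\rangle j$, where $\alpha$ is a non-atomic side of a positive comparison of $S$. In particular, if all positive comparisons of $S$ have atomic sides, then $S$ has a cut-free $\mathbf G$-proof.*

*Proof.* In each rule of $\mathbf G_0$, a comparison occurring positively in a premiss also occurs positively in the conclusion. This is immediate from the tables, except where a path is unfolded. There it holds because $\langle\psi?\rangle\varphi$ places each of $\psi$ and $\varphi$ in the left argument of exactly two new implications.

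So every instance of ($\bowtie$R$^*$) in a $\mathbf G_0$-proof of $S$ acts on a positive comparison of $S$. The translation in Section 3.1 introduces cuts only for its non-atomic sides. ∎

Taking the set of comparison symbols to be empty gives completeness and cut elimination for the basic hybrid subcalculus of [1], with no correction.

### 4.2 The remaining cuts are necessary

Each of the three other path constructors (jump, test and composition) gives a counterexample to (B).

**Proposition 3.** *The following sequents are provable in $\mathbf G$, but not without (Cut):*

$$\vdash @_i\langle i{:}=_ci{:}\rangle,\qquad\quad\vdash @_i\langle\epsilon=_c\epsilon\rangle,\qquad\quad @_i\langle a\rangle j,\ @_j\langle a\rangle k\vdash @_i\langle aa=_caa\rangle .$$

*Proof.* They are valid because $\approx_c$ is reflexive, so they are provable by Theorem 1.

Fix one of them, and let $\chi$ be the statement on its right. Let $\mathcal K$ be the class of sequents whose antecedent contains only atoms and edges, and whose succedent is contained in $\{\chi\}$. This class contains the chosen sequent and no axiom.

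The rule ($\bowtie$R) has no conclusion in $\mathcal K$. In the three cases it would require, for some nominal $l$, the antecedent statement

$$@_i@_il,\qquad @_i(\top\wedge l),\qquad\text{or}\qquad @_i\langle a\rangle\langle a\rangle l,$$

and none of these is an atom or an edge.

Apart from (Cut), the only rules that can have a conclusion in $\mathcal K$ are therefore weakening, (@T), (@5), (Nom), (S₁)–(S₃), (EqT), (Eq5), and ($\Diamond$L) applied to an edge. In each case the premiss is again in $\mathcal K$. So a cut-free derivation of the chosen sequent never reaches an axiom. ∎

The failure can be seen in a proof with a single cut. Let $\chi=@_i\langle i{:}=_ci{:}\rangle$ and $\pi=@_i@_ii$, and let $e$ be the atom $i=_ci$:

$$
\dfrac{
\dfrac{\dfrac{@_ii\vdash @_ii}{\vdash @_ii}\,(@\mathrm T)}{\vdash\pi}\,(@\mathrm R)
\qquad
\dfrac{\dfrac{e,\pi\vdash\chi,e}{\pi\vdash\chi,e}\,(\mathrm{EqT})}{\pi\vdash\chi}\,({\bowtie}\mathrm R)
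}{\vdash\chi}\,(\mathrm{Cut})
$$

The cut formula is a path statement required by ($\bowtie$R). The reduction displayed in [1] for this situation treats an atomic path, for which (S₂) rebuilds the required statement. It does not extend to other paths. The second sequent of Proposition 3 is itself derived in [1], using derived and inverse rules that contain cuts.

## 5. Two complements

**Invertibility.** Theorem 1 also shows that every rule in the tables is invertible in the sense of [1]: each premiss is derivable in $\mathbf G$ from the conclusion. For unmarked rows, use weakening. For a row marked $\circ$, let $\Phi\vdash\Psi$ be an alternative.

* If the trigger is $\theta\vdash$, then $\Phi\vdash\Psi,\theta$ is valid by the truth condition for $\theta$.
* If the trigger is $\vdash\theta$, then $\theta,\Phi\vdash\Psi$ is valid for the same reason.

This valid sequent is provable, and cutting it against the conclusion gives the premiss. The invertibility claim of [1] must be read as excluding the structural rules, since weakening infers the valid $@_ip\vdash @_ip$ from the invalid $\vdash @_ip$.

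**Retaining principal formulas is inessential.** Suppose one insists that a rule marked $\circ$ delete its trigger when applied backwards. Run the same search with these deletions, omit the ($\Diamond$L)-tasks on edges, and again let $(L,R)$ be the union along the branch.

Statements in triggers of unmarked $\mathbf G_0$-rules are then never deleted, so saturation holds for those rules as before. The trigger of a marked task stays until that task is performed, so saturation holds for it too. The truth lemma does not need the omitted tasks, because edges in $L$ are true by (2). Thus Theorem 1 holds under this reading as well.

## References

References other than [1] are cited from memory and serve only as credit. No proof above depends on them.

1. C. Areces, V. Cassano, D. Dutto and R. Fervari. *Sequent Calculi for Data-Aware Modal Logics.* LSFA 2025, EPTCS; arXiv, October 2025.
2. C. Areces and R. Fervari. *Axiomatizing Hybrid XPath with Data.* Logical Methods in Computer Science 17(3), 2021.
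3. C. Areces, R. Fervari and N. Seiler. *Tableaux for Hybrid XPath with Data.* EPIA 2017.
4. T. Braüner. *Hybrid Logic and its Proof-Theory.* Springer, 2011.
5. G. Takeuti. *Proof Theory.* Second edition, North-Holland, 1987.
6. P. Blackburn. *Internalizing Labelled Deduction.* Journal of Logic and Computation 10(1), 2000.
7. S. Negri. *Proofs and Countermodels in Non-Classical Logics.* Logica Universalis 8, 2014.
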